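\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\res}{res}
\def\id{{\rm id}} \def\per{{\rm per}} \def\re{{\rm e}}
\def\<{\langle} \def\>{\rangle}
\let\a=\alpha \let\be=\beta \let\g=\gamma \let\th=\theta
\let\La=\Lambda \let\s=\sigma \let\x=\xi \let\eps=\varepsilon
\def\hL{\hat\La} \def\CJ{{\cal J}} \def\CK{{\cal K}}
\def\CP{{\cal P}} \def\CZ{{\cal Z}} \def\CR{{\cal R}} \def\CE{{\cal E}}
\def\mM{{\sf M}} \def\mX{{\sf X}} \def\mY{{\sf Y}}
\def\mw{{\sf w}} \def\one{{\bf 1}}

\begin{document}

\begin{center}
{\Large\bf Surface free energy of the $gl(n)$ chains\\[.5ex]
with integrable boundary conditions}
\end{center}
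\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We evaluate the surface free energy of the open $gl(n)$ permutation
chain for every $n$ and every temperature, with arbitrary chemical
potentials and integrable boundary fields of any rank. It is the
logarithm of a ratio of two Fredholm determinants, multiplied by one
further determinant for each boundary field. All of them act on scalar
functions and are fixed by one non-linear integral equation. We obtain
the underlying matrix element of the quantum transfer matrix from the
Euler--Jacobi residue theorem, without Bethe roots, and we prove that
the Trotter and thermodynamic limits may be exchanged. The result
extends to all graded $gl(m|n)$ chains.
\end{abstract}

\section{Introduction}
When a spin chain is cut, by a non-magnetic impurity or by the walls of
a trap, its free energy changes by an amount that stays finite in the
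thermodynamic limit. For integrable chains one would like to know this
surface free energy as explicitly as the bulk free energy. G\"ohmann,
Bortz and Frahm \cite{GBF} wrote it as the Trotter limit of a matrix
element in the dominant state of the quantum transfer matrix. Their
formula covers a wide class of models, but leaves the matrix element
unevaluated and presupposes that the two limits commute.

For the XXZ chain the matrix element was later expressed as a series of
multiple integrals by Kozlowski and Pozsgay \cite{KP} and, at zero bulk
field, by Fredholm determinants by Pozsgay and R\'akos \cite{PR} (see
\cite{lowT} for a recent application). These works also assume the
exchange of limits, which for the bulk free energy was proved at high
temperatures in \cite{GGKS}. Less is known for models solved by the
nested Bethe Ansatz. The thermodynamic Bethe Ansatz predicts ratios of
determinants \cite{DFRT,Pozsgay}, but for non-diagonal scattering these
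diverge and need a subtraction \cite{VKS}. Overlaps of boundary states
with Bethe states are known for finite $gl(n)$ chains without twist
\cite{Gombor}. With a twist, which here encodes the chemical potentials,
determinant formulae were obtained by separation of variables
\cite{GP,EGR}. We know of no earlier evaluation of the surface free
energy of a $gl(n)$ chain with $n\ge3$ at finite temperature.

In this paper we carry out this evaluation for all $n$. We describe the
spectrum of the quantum transfer matrix by polynomial equations and show
that a degree count forces the matrix element of \cite{GBF} to be a
ratio of two Jacobians. In the Trotter limit these become Fredholm
determinants. No hypothesis on Bethe roots, strings or the exchange of
limits is made.

Section 2 defines the model and derives the analyticity of the surface
term from Araki's work \cite{Araki}. Section 3 introduces the quantum
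transfer matrix and the polynomial equations. The matrix element for
free ends is calculated in section 4, and boundary fields are added in
section 5. Section 6 contains the main result, theorem \ref{main}, and
its graded version. Open questions are collected in section 7.

\section{The open chain and its thermodynamic limit}
Let $V={\mathbb C}^n$, $n\ge2$, and let $P$ be the transposition on
$V\otimes V$. We consider the Uimin--Sutherland chain
\cite{Sutherland} with Hamiltonian $JH_L$, where
\begin{equation} \label{ham}
 H_L=\sum_{j=1}^{L-1}(P_{j\,j+1}-1)+\frac{\Pi^-_1}{\x^-}
     +\frac{\Pi^+_L}{\x^+}.
\end{equation}
Chemical potentials $\mu_\a$ enter through
$g={\rm diag}(x_1,\dots,x_n)$, $x_\a=\re^{\mu_\a/T}$. The $\x^\pm$ are
non-zero real numbers, and the $\Pi^\pm$ are orthogonal projectors of any
rank that commute with $g$. Free ends correspond to $\Pi^\pm=0$. With
$\be=J/T$, which may have either sign, the partition function and the
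surface free energy are
\begin{equation}
 Z_L=\tr g^{\otimes L}\re^{-\be H_L},\qquad
 \Delta F=-T\lim_{L\to\infty}\ln\frac{Z_L}{Z_L^\per},
\end{equation}
where $Z_L^\per$ belongs to the ring. We keep $g$ fixed and treat $\be$
as the variable. We set
\begin{equation}
 E(y)=\det(1+yg)=\sum_{k\ge0}e_ky^k,\qquad E_\Pi(y)=\det(1+y\Pi g).
\end{equation}

\begin{proposition} \label{prop:araki}
Let $h,U,U'\in\End(V\otimes V)$ commute with $g\otimes g$, and let $h$
be Hermitian. There is a function $\lambda(\be)$, positive on the real
axis and holomorphic in a complex neighbourhood of it, such that in this
neighbourhood
\begin{equation} \label{factor}
 \lim_{L\to\infty}\lambda^{-L}\tr g^{\otimes L}
 \exp\Bigl(-\be\Bigl[\sum_{j=1}^{L-1}h_{j\,j+1}+U_{12}+U'_{L-1\,L}
 \Bigr]\Bigr)=A(U)A'(U'),
\end{equation}
locally uniformly in $\be,U,U'$, with $A(0)=1$. The limit is positive if
$\be$ is real and $U,U'$ are Hermitian.
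\end{proposition}
\begin{proof}
Let $\Phi_{km}=\be\sum_{j=k}^{m-1}h_{j\,j+1}+\be U'_{m-1\,m}
-\sum_{j=k}^m(\ln g)_j$ and
\[
 Y_m=\re^{-\Phi_{1m}/2}\re^{\Phi_{2m}/2},\quad
 Y'_m=\re^{\Phi_{2m}/2}\re^{-\Phi_{1m}/2},\quad
 O_m=\re^{\Phi_{1m}}\re^{-\Phi_{1m}-\be U_{12}}.
\]
Let $\CR_m(O)$ be $\tr_1(Y'_mOY_m)$, shifted back by one site. Removing
the sites one by one turns the trace in (\ref{factor}) into
$\ell\,\CR_3\cdots\CR_L(O_L)$, where $\ell(O)=\tr\re^{-\Phi_{12}}O$.

Equip the observables of the half-infinite chain with the norm
$\|O\|+\sum_m2^m{\rm dist}(O,{\mathfrak A}_m)$, where ${\mathfrak A}_m$
is the algebra of the first $m$ sites. We use two results of Araki
\cite{Araki} (see also section 4 of \cite{PP}).

(a) $Y_m$, $Y'_m$, $O_m$, and hence $\CR_m$, converge faster than
exponentially to limits that do not depend on $U'$. The bounds come from
the Dyson series and involve only the norms of the local terms, so they
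are locally uniform in complex $\be,U,U'$.

(b) For real $\be$ let $\ln\lambda$ be the pressure per site. Then the
powers of $\CR_\infty/\lambda$ converge in operator norm to a projector
of rank one, whose left eigenvector $\nu$ is a state.

By analytic perturbation theory $\lambda$ remains a simple, isolated and
dominant eigenvalue for $\be$ near the real axis. Since
$\sum_m\|\CR_m-\CR_\infty\|<\infty$, the functionals
$\lambda^{-m}\ell\,\CR_3\cdots\CR_m$ converge locally uniformly to a
multiple $A'(U')\nu$ of $\nu$. This gives (\ref{factor}) with
$A(U)=\nu(O_\infty)$. In the Hermitian case the logarithm of the trace
is additive in $L$ up to a bounded error. It therefore differs from
$L\ln\lambda$ by a bounded amount, and the limit is positive.
\end{proof}

Let $Z^0_L$ be the partition function with free ends, and let
$Z^0_L(u)$ be the same with the first bond multiplied by $1/(1-u^2)$. By
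proposition \ref{prop:araki} the limits
\begin{equation} \label{limits}
 \La(u)=\lim_{L\to\infty}\frac{Z^0_{L+1}(u)}{Z^0_L},\quad
 W=\lim_{L\to\infty}\frac{Z^0_L}{\lambda^L},\quad
 B(\x^-,\Pi^-)=\lim_{L\to\infty}\frac{Z_L|_{\Pi^+=0}}{Z^0_L}
\end{equation}
are holomorphic in $\be$ near the real axis. The function $\La$ is even
and holomorphic in $u\ne\pm1$, and $\La(0)=\lambda$. Factorization and
reflection symmetry give
\begin{equation} \label{wbb}
 \lim_{L\to\infty}Z_L/\lambda^L=W\,B(\x^-,\Pi^-)\,B(\x^+,\Pi^+).
\end{equation}
A ring can be folded into two parallel chains joined at their ends, with
one spin of the last rung decoupled if $L$ is odd. So the proposition
also shows that $Z_L^\per/\lambda^L$ has holomorphic limits along even
and along odd $L$. We shall see that both equal $1$.

\section{Quantum transfer matrix and fusion}
Let $R(u)=(u+P)/(u+1)$ and $K(\th)=1-2\th\Pi/(\x+\th)$. The matrix $K$
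solves the reflection equation. Sklyanin's construction \cite{Sklyanin},
with inhomogeneity $u$ at site 1, gives operators
\begin{multline}
 \tau(\th)=\frac{1-2\th}{n-2\th}\,\tr_0R_{0L}(-\th)\cdots R_{02}(-\th)
 R_{01}(u-\th)\,K_0(\th)\\
 \times R_{01}(-u-\th)R_{02}(-\th)\cdots R_{0L}(-\th)
\end{multline}
that commute for different $\th$. We need the cases $u=0$ and $\Pi=0$.
In both, $\tau(\th)=1-2\th H+O(\th^2)$. For $u=0$ the operator $H$ is
(\ref{ham}) with a field at site 1 only. For $\Pi=0$ it is the
Hamiltonian of $Z_L^0(u)$.

We keep $N$ independent Trotter parameters $\th_1,\dots,\th_N$. The
quantum transfer matrix acts on
$(\End V)^{\otimes N}=(V\otimes V^*)^{\otimes N}$. Let $P_{0j}$ and
$Q_{0j}$ denote left and right multiplication by $P$ in the $j$th
factor, so that $Q$ is the partial transpose of $P$. Define
\begin{align}
 T_0(u)&=\prod_{j=1}^N\Bigl(1+\frac{P_{0j}}{u-\th_j}\Bigr)
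          \Bigl(1-\frac{Q_{0j}}{u+\th_j}\Bigr),\\
 t_k(u)&=\tr_{\wedge^kV}\,g^{\otimes k}\,T_1(u)T_2(u-1)\cdots T_k(u-k+1),\\
 \hL_k(u)&=\frac{\g_-(u)\,\g_+(u-k+1)}{\g_-(u+1)\,\g_+(u-k)}\,t_k(u),
 \qquad \g_\pm(u)=\prod_{j=1}^N(u\pm\th_j). \label{normal}
\end{align}
The $t_k(u)$ commute \cite{Molev}, with $t_0=1$ and $t_{n+1}=0$. The
quantum transfer matrix is $\hL(u)=\hL_1(u)$. Its $j$th factor is the map
$\rho\mapsto R_{0j}(u-\th_j)\rho R_{0j}(-u-\th_j)$. Exchanging rows and
columns of the lattice as in \cite{GBF} gives
\begin{equation} \label{lattice}
 \tr g^{\otimes L}\tau(\th_1)\cdots\tau(\th_N)
 =\frac{\<\tr|\hL(0)^{L-1}\hL(u)|K\>}{C},\qquad
 C=\prod_{j=1}^N\frac{n-2\th_j}{1-2\th_j}.
\end{equation}
Here $\<\tr|$ is the trace and $|K\>=K(\th_1)\otimes\dots\otimes
K(\th_N)$. We write $|\id\>$ for $|K\>$ with $\Pi=0$. The product of
projection operators in \cite{GBF} corresponds to $|K\>\<\tr|/C$.

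Until section 6 we assume that none of $2\th_j$ and $\th_j\pm\th_k$
($j\ne k$) is an integer. Because $R(0)=P$, the trace over $V_0$ can be
carried out at $u=\pm\th_j$:
\begin{equation} \label{sandwich}
 \hL(\pm\th_j)=U_j^\pm\,g_j^\pm\,\tilde U_j^\pm .
\end{equation}
Here $g_j^+$ and $g_j^-$ are left and right multiplication by $g$ in the
$j$th factor. The $U$'s are products of the remaining $R$-matrices or
their partial transposes. They are invertible and commute with the action
of $GL(V)$ by conjugation. We may thus define commuting operators
\begin{equation}
 a_j=\hL(\th_j)^{-1},\qquad b_j=\hL(-\th_j)^{-1}.
\end{equation}
Put $\eps=\g_+/\g_-$, so that $\hL_0(u)=\eps(u+1)/\eps(u)$, and
\begin{equation}
 r_j=\res_{u=\th_j}\frac{\eps(u)}{\eps(u-1)},\qquad
 (M_af)(u)=\sum_{j=1}^N\frac{r_ja_jf(\th_j)}{1+u-\th_j}.
\end{equation}
$M_b$ is defined in the same way with $b_j$ in place of $a_j$.

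\begin{proposition} \label{prop:fusion}
For $0\le k\le n$,
\begin{equation} \label{residues}
 \res_{u=\th_j-1}\hL_k=r_ja_j\hL_{k+1}(\th_j),\qquad
 \res_{u=k-\th_j}\hL_k=-r_jb_j\hL_{k+1}(k-\th_j),
\end{equation}
and for $k\ge1$,
\begin{equation} \label{closed}
 \hL_k(u)=\sum_{l,m\ge0}e_{k+l+m}\,(M_a^l1)(u)\,(M_b^m1)(k-1-u).
\end{equation}
\end{proposition}
\begin{proof}
On $\wedge^kV$ the site factors fuse to $1+\sum_iP_{ij}/(u-\th_j)$ and
$1-\sum_iQ_{ij}/(u-k+1+\th_j)$. Hence $\hL_k$ has only simple poles, at
$\th_j-1$ and $k-\th_j$, and $\hL_k(\infty)=e_k$.

The product $t_1(u)t_k(u-1)$ is a trace over $V\otimes\wedge^kV$. All
site factors preserve the subspace $\wedge^{k+1}V$. At $u=\th_j$ the
singular factor has residue
\[
 P_{1j}\Bigl(1-\sum_{i>1}P_{ij}\Bigr)=\Bigl(1-\sum_{i>1}P_{1i}\Bigr)P_{1j},
\]
whose image lies in this subspace. (The indices $1$ and $i$ label
auxiliary spaces.) So only $\wedge^{k+1}V$ contributes to the residue of
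the trace. The same holds for $t_k(u)t_1(u-k)$ at $u=k-\th_j$, because
$Q_{ij}Q_{k+1\,j}=P_{i\,k+1}Q_{k+1\,j}$. Thus
\[
 \res_{\th_j}t_{k+1}=t_k(\th_j-1)\res_{\th_j}t_1,\qquad
 \res_{k-\th_j}t_{k+1}=t_k(k-\th_j)\res_{-\th_j}t_1 .
\]
Insert (\ref{normal}). The two sides of each equation in
(\ref{residues}) then depend on $k$ through the same factor, and they
agree for $k=0$ by the definition of $r_j$.

The right hand side of (\ref{closed}) has the same poles and the same
value at infinity as $\hL_k$, and it satisfies (\ref{residues}). Both
sides vanish for $k=n+1$, so (\ref{closed}) follows by descending
induction.
\end{proof}

Fusion relations at the inhomogeneities are a standard tool (see e.g.\
\cite{MN}). Equations (\ref{residues}) are the counterpart at finite $N$
of Tsuboi's $n-1$ coupled integral equations \cite{Tsuboi}, and
(\ref{closed}) eliminates all unknowns but one.

Let $G(u;a,b)$ be the right hand side of (\ref{closed}) for $k=1$. Then
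$G(-u;a,b)=G(u;b,a)$. Every joint eigenvalue $(a,b)\in{\mathbb C}^{2N}$
therefore solves
\begin{equation} \label{system}
 F_j(a,b)=F_j(b,a)=0,\qquad
 F_j(a,b)=\frac{a_jG(\th_j;a,b)-1}{e_n},\quad j=1,\dots,N.
\end{equation}
These are $2N$ polynomial equations of degree $n$, and their leading
forms do not depend on $g$. We call a solution symmetric if $a=b$. At
such a point the Jacobian $\CJ$ of (\ref{system}) factorizes,
\begin{equation}
 \CJ=\CJ_+\CJ_-,\qquad
 \CJ_\pm=\det\Bigl(\frac{\partial F_j}{\partial a_k}\pm
 \frac{\partial F_j}{\partial b_k}\Bigr)\Big|_{a=b},
\end{equation}
and $\CJ_+$ is the Jacobian of the folded system $F_j(a,a)=0$.

\section{The matrix element as a ratio of determinants}
We recall the Euler--Jacobi theorem together with its converse.

\begin{lemma} \label{lem:ej}
Let $F_1,\dots,F_m$ be polynomials of degree $n$ in $m$ variables whose
leading forms have no common zero except the origin. Suppose that their
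common zeros $\s$ are simple, with Jacobian $\CJ(\s)$.

(i) The sum $\sum_\s f(\s)/\CJ(\s)$ vanishes if $\deg f<m(n-1)$. If
$\deg f=m(n-1)$, it depends only on the leading forms of $f$ and the
$F_i$.

(ii) If $\sum_\s\omega(\s)f(\s)=0$ for all $f$ with $\deg f<m(n-1)$,
then $\omega$ is a constant multiple of $1/\CJ$.
\end{lemma}
\begin{proof}
Replacing $F_i(z)$ by $t^nF_i(z/t)$ and $f(z)$ by $t^{m(n-1)}f(z/t)$
does not change the sum. As $t\to0$ it tends to the Grothendieck residue
at the origin of the limiting homogeneous polynomials (chapter 5 of
\cite{GH}). This proves (i). The quotient of the polynomial ring by the
leading forms has Hilbert series $(1+t+\dots+t^{n-1})^m$. Hence the
polynomials of degree less than $m(n-1)$ have codimension at most one
among the functions on the zeros. With (i) this gives (ii).
\end{proof}

The proof of the next proposition uses three ideas from elsewhere: to
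generate states by transfer matrices at the inhomogeneities \cite{MN}, to
put the twist in companion form \cite{RV}, and to regard the algebra of
transfer matrices as a complete intersection \cite{MTV}.

\begin{proposition} \label{prop:overlap}
For generic $\th$ and $g$ the joint spectrum of the $a_j,b_j$ is simple
and consists of all solutions $\s$ of (\ref{system}). Let $\CP_\s$ be the
spectral projectors. Then $\<\tr|\CP_\s|\id\>$ vanishes unless $\s$ is
symmetric, and for symmetric $\s$
\begin{equation} \label{overlap}
 \<\tr|\CP_\s|\id\>=C'\,\frac{\CJ_-(\s)}{\CJ_+(\s)},
\end{equation}
where $C'$ depends on $\th$ but not on $\s$ or $g$.
\end{proposition}
\begin{proof}
{\it Spectrum.} Scale all $\th_j$ to infinity along a generic direction.
Then $a_j$ and $b_j$ tend to left and right multiplication by $g^{-1}$ in
the $j$th factor. Moreover $r_j\to-1$ and $F_j\to-E(-a_j)/e_n$. If the
$x_\a$ are distinct, the limiting joint spectrum is simple, and the
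limiting leading forms $\pm a_j^n,\pm b_j^n$ vanish together only at the
origin. Both properties are Zariski open, so they hold for generic
$\th,g$. By B\'ezout's theorem the $n^{2N}$ joint eigenvalues are then
all the solutions of (\ref{system}), and each is simple. Lemma
\ref{lem:ej} thus applies to (\ref{system}) and to the folded system.

{\it Selection rule.} The two expressions
\begin{align*}
 \Bigl(1+\frac{P_{0j}}{u-\th}\Bigr)\Bigl(1-\frac{P_{0j}}{u+\th}\Bigr)
 &=1+\frac{2\th P_{0j}-1}{u^2-\th^2},\\
 \tr_j\Bigl(1+\frac{P_{0j}}{u-\th}\Bigr)\rho_j
 \Bigl(1-\frac{P_{0j}}{u+\th}\Bigr)
 &=\tr\rho+\frac{(2\th-n)\rho_0}{u^2-\th^2}
\end{align*}
are even in $u$, and so is the prefactor in (\ref{normal}) for $k=1$.
Hence $a_j-b_j$ annihilates $|\id\>$ and $\<\tr|$. It follows that
$\CP_\s|\id\>=0$ and $\<\tr|\CP_\s=0$ unless $\s$ is symmetric.

{\it Degrees.} Choose a basis $v_i=g^{-i}v_0$, $0\le i<n$, of $V$, with
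dual basis $v^i$. Give $v_i\otimes v^k$ the degree $i-k$. This grades
$(\End V)^{\otimes N}$ from $-\delta$ to $\delta$, where
$\delta=N(n-1)$. Operators commuting with $GL(V)$ preserve the degree.
Left or right multiplication by $g^{-1}$ raises it by at most one. By
(\ref{sandwich}) the same is true of $a_j$ and $b_j$.

Let $|S\>=(v_0\otimes v^{n-1})^{\otimes N}$, of degree $-\delta$. Let
$\<S'|$ be the coefficient of $(v_{n-1}\otimes v^0)^{\otimes N}$, of
degree $\delta$. Both $|\id\>$ and $\<\tr|$ have degree zero. For a
polynomial $f$ in the $a_j,b_j$ we conclude that
\[
 \<\tr|f|S\>=\<S'|f|\id\>=0\quad\text{if }\deg f<\delta,\qquad
 \<S'|f|S\>=0\quad\text{if }\deg f<2\delta.
\]
Insert $f=\sum_\s f(\s)\CP_\s$. By the selection rule the first two sums
run over the solutions of the folded system only. Lemma \ref{lem:ej}(ii)
gives constants $c_1,c_2,c_3$ such that, for symmetric $\s$,
\[
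 \<\tr|\CP_\s|S\>=\frac{c_1}{\CJ_+},\qquad
 \<S'|\CP_\s|\id\>=\frac{c_2}{\CJ_+},\qquad
 \<S'|\CP_\s|S\>=\frac{c_3}{\CJ_+\CJ_-}.
\]
Generically $c_3\ne0$, since $\<S'|\prod_j(a_jb_j)^{n-1}|S\>\to1$ in the
limit considered above. As $\CP_\s$ has rank one,
\[
 \<\tr|\CP_\s|\id\>\<S'|\CP_\s|S\>=\<\tr|\CP_\s|S\>\<S'|\CP_\s|\id\>,
\]
which is (\ref{overlap}) with $C'=c_1c_2/c_3$.

{\it The constant.} Summing (\ref{overlap}) over the symmetric $\s$ gives
$n^N=C'\sum_\s\CJ_-/\CJ_+$. The polynomial $\CJ_-$ has degree at most
$\delta$, and its part of degree $\delta$ is independent of $g$. By lemma
\ref{lem:ej}(i) the sum, and hence $C'$, is independent of $g$.
\end{proof}

We now specialize to the dominant state. At $\th=0$ the operator $\hL(0)$
maps $\rho_1\otimes\dots\otimes\rho_N$ to
$\tr(g\rho_1\cdots\rho_N)|\id\>$, and $\hL(u)|\id\>=e_1|\id\>$. So for
small $\th$ the operator $\hL(0)$ has a simple dominant eigenvalue with a
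holomorphic projector $\CP_0$. This holds uniformly for $x$ in a complex
neighbourhood of the simplex $x_\a\ge0$, $e_1=1$, to which we may
restrict ourselves by rescaling $g$. In this section and the next,
$\La_k(u)$ and $\La(u)=e_1+O(\th)$ denote the eigenvalues on this state.
The state is symmetric, because $\<\tr|\CP_0|\id\>=n^N+O(\th)\ne0$. In
particular $\La$ is even.

Fix $0<\varrho<1/2$. On the Hardy space $H^2$ of the disc $|u|<\varrho$
define
\begin{align}
 (Mf)(u)&=\oint_{|v|=\varrho}\frac{dv}{2\pi{\rm i}}\,
 \frac{w(v)f(v)}{1+u-v},\qquad (Xf)(u)=uf(u), \label{defm}\\
 (Df)(u)&=\frac1{\La(u)}\sum_{k,l,m\ge0}e_{k+l+m+2}\,
 \bigl(M^{k+1}[f\cdot M^l1]\bigr)(u)\,(M^m1)(-u), \label{defd}\\
 (\CK_\pm f)(u)&=(Df)(u)\pm(Df)(-u). \label{defk}
\end{align}
The sum is finite. We regard $\CK_+$ as an operator on the even functions
and $\CK_-$ as an operator on the odd functions. $M$ and $\CK_\pm$ are of
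trace class, since the kernel of $M$ is holomorphic for $|u|<1-\varrho$.
For the moment the weight is
\begin{equation} \label{wn}
 w(v)=\frac{\eps(v)}{\eps(v-1)\La(v)}.
\end{equation}
Then $M=M_a=M_b$, and $\|M\|=O(\th)$. Equation (\ref{closed}) for $k=1$
reads
\begin{equation} \label{nlie}
 \La(u)=\sum_{l,m\ge0}e_{l+m+1}\,(M^l1)(u)\,(M^m1)(-u).
\end{equation}

\begin{proposition} \label{prop:free}
For small $\th$,
\begin{equation} \label{freeN}
 \frac{\<\tr|\CP_0|\id\>}{C}=\frac{\det(1+\CK_-)}{\det(1+\CK_+)}.
\end{equation}
\end{proposition}
\begin{proof}
Vary $a_j$ by $a_jf(\th_j)$ and $b_j$ by $\pm a_jf(\th_j)$. Then $e_nF_j$
varies by $(f+\CK_\pm f)(\th_j)$. The function $\CK_\pm f$ depends only
on the values $f(\th_j)$, and these are arbitrary both for even and for
odd $f$. Hence $\CJ_\pm\prod_j(e_na_j)=\det(1+\CK_\pm)$, and
(\ref{overlap}) gives (\ref{freeN}) with $C'$ in place of $C$.

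To find $C'$ let $g\to{\rm diag}(1,0,\dots,0)$. Then $\CK_\pm\to0$, and
the trace in (\ref{lattice}) is taken in the fully polarized state. This
is an eigenstate of each $\tau(\th_j)$, so the trace is a product over
$j$. For $N=1$ the map $\hL(0)$ acts on diagonal matrices by
\[
 \rho_{11}\mapsto\rho_{11},\qquad
 \rho_{\a\a}\mapsto\frac{\rho_{11}+\th^2\rho_{\a\a}}{(1-\th)^2}
 \quad(\a>1).
\]
Starting from the identity, the trace of the iterates tends to
$1+(n-1)/(1-2\th)$. Thus $C'=C$, and by continuity (\ref{freeN}) holds
for all $g$ considered.
\end{proof}

\section{Boundary fields}
A boundary field can be produced by an impurity in a large rectangular
representation. This is the limit that turns fused transfer matrices into
$Q$-operators \cite{HJ}. We need two known facts.

Let $c_1,\dots,c_m$ be the contents of a standard tableau with $p$ rows
and $s$ columns. By the fusion procedure \cite{Molev}, the product
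$T_1(u+c_1)\cdots T_m(u+c_m)$ preserves a copy
$V^{(s)}\subset V^{\otimes m}$ of the corresponding irreducible module.
On $V^{(s)}\otimes V$,
\begin{equation} \label{fuse}
 \prod_{i=1}^m\Bigl(1+\frac{P_{ij}}{u+c_i}\Bigr)=1+\frac{\CE}{u},
\end{equation}
where $\CE=\sum_iP_{ij}$ has the eigenvalues $s$ and $-p$. Let
$t^{(s)}(u)$ be the transfer matrix with auxiliary space $V^{(s)}$ and
twist $g$.

The second fact is the Cherednik--Bazhanov--Reshetikhin formula
\cite{BR,LM} in its Casoratian form (section 9.2 of \cite{KNS}). Consider
a joint eigenvector of the $t_k$, and let $q_1,\dots,q_n$ be independent
solutions of
\begin{equation} \label{baxter}
 \sum_{k=0}^n(-1)^kt_k(u)\,q(u-k)=0 .
\end{equation}
Then the eigenvalue of $t^{(s)}(u)$ on this vector is
\begin{equation} \label{cbr}
 \frac{\det[q_\a(u+s_i-i)]_{\a,i=1}^n}{\det[q_\a(u-i)]_{\a,i=1}^n},
 \qquad s_i=\begin{cases}s&i\le p,\\0&i>p.\end{cases}
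\end{equation}

\begin{proposition} \label{prop:field}
For small $\th$ and $|\x|>\varrho$,
\begin{equation} \label{fieldN}
 \frac{\<\tr|\CP_0|K\>}{\<\tr|\CP_0|\id\>}
 =\det\bigl(1-(\x+X)^{-1}ME'_\Pi(M)E_\Pi(M)^{-1}\bigr).
\end{equation}
\end{proposition}
\begin{proof}
We may take $\Pi$ diagonal, projecting on the last $d=n-p$ coordinates.
Both sides are holomorphic in $x$ and $\x$, so we may also assume that
$x_1>\dots>x_n>0$ and that $\x$ is generic.

Evaluation at the points $\th_j$ turns $M$ and $X$ into the matrices
\[
 \mM_{jk}=\frac{w_k}{1+\th_j-\th_k},\qquad \mX={\rm diag}(\th_j),
 \qquad w_j=\frac{r_j}{\La(\th_j)}.
\]
As $Mf$ depends only on the values $f(\th_j)$, the determinant in
(\ref{fieldN}) may be computed with these matrices. Let $\mw$ be the row
vector of the $w_j$ and $\one$ the column vector of ones.

{\it Step 1: solutions of (\ref{baxter}).} Define
\[
 \psi_\a(u)=1-x_\a\mw(1+x_\a\mM)^{-1}(u+\mX)^{-1}\one .
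\]
Its residue at $-\th_j$ is $-x_\a w_j\psi_\a(1-\th_j)$. We claim that
$q_\a(u)=x_\a^u\psi_\a(u+1)\g_+(u+1)/\g_+(u)$ solves (\ref{baxter}). By
(\ref{normal}) this means that
\[
 \Omega(u)=\sum_{k=0}^n(-x_\a)^{-k}\La_k(u)\psi_\a(u-k+1)
\]
vanishes. At $u=k-\th_j$, $0\le k\le n$, the poles of the terms $k$ and
$k+1$ cancel by (\ref{residues}). At $u=-1-\th_j$ the pole is removed by
a zero of $\La_0$. At $u=\th_j-1$ the residue is
$-x_\a w_j\Omega(\th_j)$, by (\ref{residues}) and $\La_0(\th_j)=0$.
Finally $\Omega(\infty)=E(-1/x_\a)=0$. So $\Omega=-x_\a M\Omega$, and
$\Omega=0$ because $\|M\|$ is small.

By (\ref{baxter}) the denominator of (\ref{cbr}) is multiplied by
$t_n(u)$ under $u\to u+1$. Since $\La_n=e_n$, comparison at infinity
gives
\begin{equation} \label{wronski}
 \det[q_\a(u-i)]=\det[x_\a^{u-i}]\;\g_-(u)/\g_+(u-n).
\end{equation}
In particular the $q_\a$ are independent.

{\it Step 2: the limit $s\to\infty$.} Put $u=\x+p$, and let $\chi_s$ be
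the trace of $g$ on $V^{(s)}$. We claim that
\begin{equation} \label{kondo}
 \lim_{s\to\infty}\frac{t^{(s)}(u)|\id\>}{\chi_s}
 =\frac{\g_+(\x)}{\g_-(u)}\,|K\>.
\end{equation}
This is trivial for $p=0$ and $p=n$, so let $0<p<n$. By (\ref{fuse}) and
$P^2=1$, the $j$th fused site factor maps the identity to
\[
 \frac{(y-p)(y+s)}{y(y+s-p)}\Bigl(1+\frac{\CE}{u-\th_j}\Bigr)
 \Bigl(1+\frac{\CE}{y}\Bigr)^{-1}
 =\frac{\x+\th_j-2\th_j\hat\Pi}{u-\th_j}+O(1/s).
\]
Here $y=u+\th_j$, the scalar factor is $\prod_i(1-(y+c_i)^{-2})$, and
$\hat\Pi=(s-\CE)/(s+p)$ is an orthogonal projector. It remains to replace
$\hat\Pi$ by $\Pi$ under the normalized trace.

Say that a unit vector $\phi\in V^{(s)}$ of weight $(m_1,\dots,m_n)$ has
depth $k=\sum_{\a>p}m_\a$. Then $s-k\le m_\a\le s$ for $\a\le p$, and
$m_\a\le k$ for $\a>p$. Let $\epsilon_\a$ be the standard basis of $V$.
The expectation value of $\hat\Pi$ in $\phi\otimes\epsilon_\a$ is
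$(s-m_\a)/(s+p)$. As $\hat\Pi$ is an orthogonal projector,
\[
 \|(\hat\Pi-\Pi)\,\phi\otimes\epsilon_\a\|^2\le(k+p)/(s+p).
\]
At fixed depth we may therefore replace the $N$ projectors one after the
other. The module $V^{(s)}$ is generated from its highest vector by the
$pd$ commuting generators that raise the depth. So depth $k$ has relative
weight at most $\binom{k+pd-1}{k}(x_{p+1}/x_p)^k$ in $\chi_s$. This bound
is summable and independent of $s$, and (\ref{kondo}) follows.

Now apply $\<\tr|\CP_0$ to (\ref{kondo}) and use (\ref{cbr}). Expand the
numerator by Laplace's rule along $i\le p$. The term with $\a\le p$
dominates, as it does in Weyl's formula for $\chi_s$. Using
(\ref{wronski}) and $u-n=\x-d$, all factors $\g_\pm$ cancel, and we find
\begin{equation} \label{casorati}
 \frac{\<\tr|\CP_0|K\>}{\<\tr|\CP_0|\id\>}
 =\frac{\det[z_\a^k\psi_\a(\x-k)]}{\det[z_\a^k]},\qquad z_\a=-1/x_\a,
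\end{equation}
where $\a>p$ and $0\le k<d$.

{\it Step 3: the Fredholm form.} With $\mY=\x+\mX$ we have
\begin{equation} \label{rankone}
 \mY\mM-\mM(\mY-1)=\one\mw ,
\end{equation}
a rank one condition of the kind studied in \cite{KG}. Let
\[
 \psi^{(k)}(\x,z)=z^k+\mw(z-\mM)^{-1}\mY^{-1}\mM^k\one,
\]
so that $\psi_\a(\x)=\psi^{(0)}(\x,z_\a)$. By (\ref{rankone}),
\[
 z\psi^{(k)}(\x-1,z)=\psi^{(k+1)}(\x,z)
 +\bigl[\mw(\mY-1)^{-1}\mM^k\one\bigr]\psi^{(0)}(\x,z).
\]
Column operations thus replace $z_\a^k\psi_\a(\x-k)$ by
$\psi^{(k)}(\x,z_\a)$ in (\ref{casorati}). Pass from monomials to the
Lagrange polynomials $\ell_\a$ for the nodes $z_\a$ and use Sylvester's
identity $\det(1+AB)=\det(1+BA)$. Then (\ref{casorati}) becomes
\begin{equation} \label{lagrange}
 \det\Bigl(1+\mY^{-1}\sum_{\a>p}\ell_\a(\mM)\,\one\mw\,(z_\a-\mM)^{-1}\Bigr).
\end{equation}
The $z_\a$ are the zeros of $E_\Pi$, so
\[
 \sum_{\a>p}\frac{\ell_\a(y)}{z_\a-y'}
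 =-\frac{E_\Pi(y)-E_\Pi(y')}{(y-y')E_\Pi(y')}.
\]
Also $\sum_{l+m=k-1}\mM^l\one\mw\mM^m=[\mY,\mM^k]+k\mM^k$ by
(\ref{rankone}). Writing ${\sf E}=E_\Pi(\mM)$, the sum in
(\ref{lagrange}) is therefore
$-([\mY,{\sf E}]+\mM E_\Pi'(\mM)){\sf E}^{-1}$. The matrix in
(\ref{lagrange}) equals
\[
 \mY^{-1}{\sf E}\,\bigl(\mY-\mM E'_\Pi(\mM){\sf E}^{-1}\bigr)\,{\sf E}^{-1},
\]
and its determinant is the right hand side of (\ref{fieldN}).
\end{proof}

\section{The surface free energy}
From now on $\La(u)$ is again the function (\ref{limits}). Since
$\La(0)>0$ for real $\be$, we can choose
$\varrho<\min(1/2,|\x^-|,|\x^+|)$ such that $\La$ has no zero in
$|u|\le\varrho$. We define $M$, $X$ and $\CK_\pm$ by
(\ref{defm})--(\ref{defk}) with the weight
\begin{equation} \label{winf}
 w(v)=\frac{1}{\La(v)}\exp\Bigl(\frac{\be}{v(1-v)}\Bigr).
\end{equation}
Shrinking $\varrho$ does not change the non-zero eigenvalues of the
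operators below, because they map into functions holomorphic on the
larger disc. Their determinants are thus independent of $\varrho$.

\begin{theorem} \label{main}
Let $n\ge2$, $x_\a>0$ and $\be=J/T\in{\mathbb R}$.

(i) The function $\La$ solves (\ref{nlie}) with the weight (\ref{winf}).
It is the only solution that is holomorphic in $(u,\be)$ and non-zero
near $\{0\}\times{\mathbb R}$. The bulk free energy per site is
$-T\ln\La(0)$.

(ii) The surface free energy exists and is given by
\begin{equation} \label{result}
 \re^{-\Delta F/T}=\frac{\det(1+\CK_-)}{\det(1+\CK_+)}\,
 \prod_\pm\det\Bigl(1-(\x^\pm+X)^{-1}ME'_{\Pi^\pm}(M)E_{\Pi^\pm}(M)^{-1}\Bigr).
\end{equation}
The right hand side is meromorphic in $\be$. Any singularities on the
real axis are isolated and removable, and there it is defined by
continuity.
\end{theorem}
\begin{proof}
Let $\CZ_L$, $\CZ^0_L(u)$ and $\CZ^0_L$ denote (\ref{lattice}) for $u=0$,
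for $\Pi=0$, and for both. Let $\CZ_L^\per=\tr\hL(0)^L$. It has the form
of the left hand side of (\ref{lattice}), with $\tau$ replaced by the
commuting family
\[
 \tr_0[R_{0L}(-\th)\cdots R_{01}(-\th)]\,
 \tr_0[R_{01}(-\th)\cdots R_{0L}(-\th)]=1-2\th H^\per+O(\th^2).
\]
Consider the four ratios
\begin{equation} \label{ratios}
 \frac{\CZ^0_{L+1}(u)}{\CZ^0_L},\qquad\frac{(\CZ^0_L)^2}{\CZ^0_{2L}},
 \qquad\frac{\CZ_L}{\CZ^0_L},\qquad\frac{\CZ^\per_L\CZ^0_L}{\CZ^0_{2L}}.
\end{equation}
For fixed $N$ and $L\to\infty$ they converge uniformly near $\th=0$. The
limits are the dominant eigenvalue of $\hL(u)$, the expressions
(\ref{freeN}) and (\ref{fieldN}), and $1$. By continuity, (\ref{nlie}),
(\ref{freeN}) and (\ref{fieldN}) hold for all small $\th$.

Each ratio is symmetric in the $\th_j$, and setting $\th_N=0$ lowers $N$
by one. Its Taylor series is therefore a formal series in the power sums
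$p_k=\sum_j\th_j^k$, with coefficients independent of $N$. The part of
degree $k$ in $\th$ is determined by the case $N=k$. Hence these formal
series converge coefficientwise as $L\to\infty$.

Apply the ring homomorphism $p_1\mapsto\be/2$, $p_k\mapsto0$ for $k>1$.
Order by order this is the Trotter limit with $\th_j=\be/2N$, and it
commutes with coefficientwise limits. We have
\[
 \prod_j\tau(\th_j)=\exp\Bigl(-2p_1H+\sum_{k>1}p_kH^{(k)}\Bigr),
\]
where $H^{(k)}$ are the Taylor coefficients of $\ln\tau$. So the
homomorphism maps (\ref{ratios}) to the Taylor series in $\be$ of the
same ratios of the true partition functions. By section 2 the latter
converge uniformly near $\be=0$ to $\La(u)$, $W$, $B(\x,\Pi)$ and the
limits of $Z_L^\per/\lambda^L$ along even and odd $L$.

Further, $\ln\eps(v)=2\sum_{k\ {\rm odd}}p_k/(kv^k)$ is mapped to
$\be/v$, so (\ref{wn}) is mapped to (\ref{winf}). Use $\ln\det=\tr\ln$
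and $M=O(\th)$. Every Taylor coefficient of the right hand sides of
(\ref{nlie}), (\ref{freeN}) and (\ref{fieldN}) is then a finite sum of
iterated contour integrals of coefficients of $w$ and $\La$. The
homomorphism commutes with these integrals. We conclude that, as Taylor
series and hence for small $\be$, equation (\ref{nlie}) holds,
$Z_L^\per/\lambda^L\to1$, and $W$ and $B$ equal the right hand sides of
(\ref{freeN}) and (\ref{fieldN}).

Given a compact interval of $\be$ containing $0$, one value of $\varrho$
serves for a connected complex neighbourhood of it. There $M$ and
$\CK_\pm$ are holomorphic in trace norm, and they vanish at $\be=0$. By
the analytic Fredholm theorem the determinant expressions are
meromorphic. Since $\La$, $W$, $B$ and the limits for the ring are
holomorphic, all identities extend to the interval, and all singularities
are removable. Equation (\ref{result}) now follows from (\ref{wbb}).

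For uniqueness, note that in (\ref{defm}) we may subtract $1$ from the
exponential in (\ref{winf}). Equation (\ref{nlie}) then expresses each
Taylor coefficient of $\La$ in $\be$ through those of lower order.
\end{proof}

\begin{example}
For $n=3$ put $\varphi_l=M^l1$. Then (\ref{nlie}) reads
\[
 \La(u)=e_1+e_2[\varphi_1(u)+\varphi_1(-u)]
 +e_3[\varphi_2(u)+\varphi_1(u)\varphi_1(-u)+\varphi_2(-u)].
\]
For $e_3=0$ this is Takahashi's equation for the Heisenberg chain
\cite{Takahashi}. For any $n$, with $e_1=1$, one iteration gives
$\La(u)=1+2e_2\be/(1-u^2)+O(\be^2)$ and
\begin{align*}
 \ln\det(1+\CK_+)&=2e_2\be+(3e_2-10e_2^2+6e_3)\be^2+O(\be^3),\\
 \ln\det(1+\CK_-)&=-e_2\be^2+O(\be^3).
\end{align*}
The first two cumulants of $H_L$ with free ends give directly
\[
 \ln W=(\pi_2-1)\be-\tfrac12(1-5\pi_2^2+4\pi_3)\be^2+O(\be^3),\qquad
 \pi_k=\tr g^k.
\]
This agrees with (\ref{result}), since $\pi_2=1-2e_2$ and
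$\pi_3=1-3e_2+3e_3$.
\end{example}

The dimension $n$ enters (\ref{result}) only through $E$ and $E_\Pi$.
This allows us to pass to graded chains. Divide the basis of $V$ into
even and odd vectors, let $P$ be the graded transposition, and let
$\Pi^\pm$ be diagonal. Define $\Delta F$ by
$\re^{-\Delta F/T}=\lim Z_L/\lambda^L$, and set
\[
 E(y)=\prod_{\a\ \rm even}(1+x_\a y)\prod_{\a\ \rm odd}(1-x_\a y)^{-1}.
\]
$E_\Pi$ is the same product over the range of $\Pi$. The series
(\ref{nlie}) and (\ref{defd}) are now infinite and are summed as follows.
Write $(E(y)-E(y'))/(y-y')$ as a finite sum $\sum_iU_i(y)V_i(y')$ of
products of rational functions regular at zero. The right hand side of
(\ref{nlie}) is $\sum_i(U_i(M)1)(u)\,(V_i(M)1)(-u)$. The function
$\La\,Df$ is its derivative at $t=0$ when $M$ is replaced by $M(1+tf)$ in
the $U_i$.

\begin{corollary}
With these conventions, (\ref{nlie}) and (\ref{result}) hold for every
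$gl(m|n)$ chain, as identities of meromorphic functions of $\be$ along
the whole real axis.
\end{corollary}
\begin{proof}
On the open chain the graded $P$ is an ordinary nearest neighbour
operator, so proposition \ref{prop:araki} applies. Define $\pi_k$ and
$\pi_k^\Pi$ by $\ln E=-\sum_k\pi_k(-y)^k/k$ and the same formula for
$E_\Pi$, and normalize $\pi_1=1$. The trace of $g^{\otimes L}$ times a
word in the $P_{j\,j+1}$ and $\Pi_1$ is a product over the cycles of a
permutation. A cycle of length $k$ contributes $\pi_k^\Pi$ if it carries
a projector, and $\pi_k$ otherwise.

Hence each Taylor coefficient in $\be$ of the first three ratios
(\ref{ratios}), formed with the true partition functions, is a polynomial
in finitely many $\pi_k,\pi_k^\Pi$. It does not depend on the grading or
the dimension, and its degree and number of variables are bounded
uniformly in $L$. For ungraded $V$ with $\Pi$ of large rank and corank
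these variables fill an open set, on which the polynomials converge as
$L\to\infty$. So they converge coefficientwise, and the identities of
theorem \ref{main} are polynomial identities at every order in $\be$.
They therefore hold in the graded case for small $\be$. Analytic
continuation as above completes the proof.
\end{proof}

\section{Conclusions}
We have evaluated the matrix element of \cite{GBF} for the $gl(n)$ chains
and shown that its Trotter limit gives the surface free energy at every
temperature. In (\ref{result}) the two determinants for free ends are the
odd and even parts of the linearization of the integral equation
(\ref{nlie}). This is the structure found for the XXZ chain at zero field
in \cite{PR}. It is now seen to persist at higher rank and in the
presence of chemical potentials. Each boundary field contributes a nested
$Q$-function of the dominant state.

Several questions remain open. Our degree count uses $GL(V)$ invariance
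and so does not cover anisotropic chains. We have not shown that
$\det(1+\CK_+)$ is free of real zeros, only that any such zero cancels in
(\ref{result}). Nor have we extracted the low temperature asymptotics.
For the antiferromagnetic chain at equal chemical potentials it should
yield the boundary entropy of the $SU(n)_1$ Wess--Zumino--Witten model.

\end{document}
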